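\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Laser theory with the fewest Lindblad operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The master equation of a micromaser with random interaction times contains a
continuum of Lindblad operators. We determine how many are needed. Three pump
operators, given in closed form for the Scully--Lamb laser, reproduce the
photon statistics and the entire spectrum exactly, at any coupling and any
pumping strength. More generally, $2k+1$ pump operators are necessary and
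sufficient for the populations and the first $k$ off-diagonals of the density
matrix. For the full density matrix, we construct a master equation with $M$
operators whose error in the diamond norm is at most of order $A/(\kappa M^2)$,
where $A$ is the linear gain and $\kappa$ the loss rate. This holds for all
times and all initial states, with no restriction on the photon number. A lower
bound shows that the rate is optimal. The known expansion in Laguerre
polynomials does not converge in this norm.
\end{abstract}

\section{Introduction}

Saturation of the gain is what makes a laser a nonlinear system, and it is the
part of laser theory that is hardest to express with operators.
Semiclassically, one replaces the linear gain $A$ by $A/(1+\beta I)$, with $I$
the intensity and $\beta$ a saturation parameter, and balances it against the
loss rate $\kappa$. A quantum theory must in addition fix the decay of every
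coherence between two photon numbers. Complete positivity requires that this be
done in the Lindblad form \cite{Lindblad76,Gorini76}
\begin{equation}
 \frac{\dd\rho}{\dd t}=-\ii[H,\rho]+\sum_{\lambda=1}^{M}\DD[L_\lambda]\rho,
 \qquad
 \DD[L]\rho=L\rho L^\dag-\tfrac12\{L^\dag L,\rho\}.
 \label{eq:Lindblad}
\end{equation}
Cavity loss takes one operator, $\sqrt\kappa\,a$. A saturated pump is less
economical. In the Scully--Lamb laser \cite{Scully67} and in the micromaser
\cite{Filipowicz86}, each value of the atom--field interaction time $\tau$
brings its own pair of operators. Wiseman's form of the ideal laser far above
threshold also involves a continuum \cite{Wiseman99}.

Forms with finite $M$ are known as approximations. For weak saturation one can
take polynomials in $a$ and $a^\dag$ \cite{Gea98,Henkel07a}. These are used to
study the laser threshold, but they fail far above it \cite{Minganti21}. Henkel
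\cite{Henkel07a}, whose paper is our starting point, went further by expanding
the Lindblad operators in polynomials orthogonal with respect to the
distribution of $\tau$. With three pump operators, this `uniform expansion'
describes the photon statistics well and the linewidth less well. In a sequel
\cite{Henkel07b} he found that the linewidth converges slowly, and that the
required order grows with the pumping strength. The accuracy was assessed
numerically in both papers. General perturbation bounds for quantum Markov
semigroups \cite{Szehr13,Gondolf23,CostaRico25} do not settle the matter,
because they start from a small change of the generator. We shall see that at
large photon numbers the change is never small.

Here we drop the requirement that the Lindblad operators come from a fixed set
of functions of $\tau$. The master equation depends only on certain scalar
products (Sec.~\ref{s:model}), and these can be realized in a small space with
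a basis that moves along with the photon number (Sec.~\ref{s:Gram}). This gives
finite Lindblad forms that are exact for all correlation functions up to a
given order, with the smallest possible number of operators
(Sec.~\ref{s:minimal}). We then turn to the full density matrix
(Sec.~\ref{s:uniform}). The smallest error that $M$ operators can achieve,
uniformly in time and over all states, turns out to be
$\min\{1,A/(\kappa M^2)\}$ up to constant factors. The expansion of
Ref.~\cite{Henkel07a} is compared with these results in Sec.~\ref{s:Laguerre}.

\section{The micromaser model}
\label{s:model}

Excited two-level atoms enter the cavity at a rate $r$ and couple resonantly to
the mode with strength $g$. The interaction time has the distribution
$\dd p(\tau)$ with mean $\bar\tau$. We write
\[
 \varphi_n=\sqrt{n+1},\qquad \epsilon=g\bar\tau,\qquad
 A=rg^2\int\!\dd p(\tau)\,\tau^2 .
\]
The Scully--Lamb laser has an exponential distribution, and then
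$A=2r\epsilon^2$. We regard the Rabi amplitudes
\begin{equation}
 c_n=\cos(g\tau\varphi_n),\qquad s_n=\sin(g\tau\varphi_n)
 \label{eq:cs}
\end{equation}
as vectors in the real Hilbert space $\KK=L^2(\dd p)$, with scalar product
$(\cdot,\cdot)$ and norm $|\cdot|$. One atom acts on the field as the channel
\begin{equation}
 \MM\,\ket n\bra m=(c_n,c_m)\ket n\bra m+(s_n,s_m)\ket{n+1}\bra{m+1}.
 \label{eq:M}
\end{equation}
The generator that we call exact, as in Ref.~\cite{Henkel07a}, is
$\LL=\kappa\DD[a]+r(\MM-1)$. Since $|c_n|^2+|s_n|^2=1$, it can be written as
\begin{align}
 \LL\,\ket n\bra m={}&\kappa\sqrt{nm}\,\ket{n-1}\bra{m-1}
   +r(s_n,s_m)\ket{n+1}\bra{m+1}\nonumber\\
 &-\tfrac12\big[\kappa(n+m)+r|s_n|^2+r|s_m|^2+r|c_n-c_m|^2\big]\ket n\bra m .
 \label{eq:L}
\end{align}
Each diagonal $n-m=\mathrm{const}$ of the density matrix evolves on its own.

We judge another generator $\LL'$ by two criteria. We call it \emph{exact to
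order $k$} if
\begin{equation}
 \LL'\ket n\bra m=\LL\ket n\bra m\qquad\text{for all }|n-m|\le k .
 \label{eq:exact}
\end{equation}
Its \emph{uniform error} is
\begin{equation}
 \delta(\LL')=\sup_{t\ge0}\big\|\ee^{t\LL}-\ee^{t\LL'}\big\|_\diamond .
 \label{eq:delta}
\end{equation}
The diamond norm is the supremum of the trace norm of the output over all input
states, which may be entangled with a reference system. Pure inputs suffice, by
convexity. No energy constraint is imposed. We want to know how many Lindblad
operators each criterion requires. The number $M$ always includes the loss
operator.

\section{Lindblad operators from Gram matrices}
\label{s:Gram}

Let $c_n'$ and $s_n'$ be any two sequences of real vectors with $|s_n'|\le1$.
From their components in an orthonormal basis, form the pump operators
\begin{equation}
 C_\lambda=\sqrt r\sum_n c'_{n,\lambda}\ket n\bra n,\qquad
 S_\lambda=\sqrt r\sum_n s'_{n,\lambda}\ket{n+1}\bra n .
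 \label{eq:operators}
\end{equation}
The generator
$\LL'=\kappa\DD[a]+\sum_\lambda\DD[C_\lambda]+\sum_\lambda\DD[S_\lambda]$ is
given by Eq.~(\ref{eq:L}) with primed vectors. Thus we can count operators by
counting dimensions.

The evolution $\ee^{t\LL'}$ is understood as the minimal solution
\cite{Davies77}, the Dyson series in the first line of Eq.~(\ref{eq:L}). The
second line generates multiplication of $\rho_{nm}$ by a positive semidefinite
kernel, so every term is completely positive. The trace is preserved, because
the populations follow a birth--death process with birth rate at most $r$,
which cannot explode. This remains true if the $C_\lambda$ are unbounded. On
each diagonal, the series involves only the coefficients of that diagonal.

To reduce the dimension we use a known fact from the theory of positive
semidefinite matrix completion \cite{Grone84,Dancis92}. We need it for infinite
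sequences, together with the isometries that appear in its proof.

\begin{lemma}
\label{l:fold}
For each $n\ge0$, let $w_n^1,\dots,w_n^d$ be vectors in a real Hilbert space.
Let $F_n$ be the span of the $w_m^i$ with $n\le m\le n+k$. There are vectors
$w_n'^{\,i}\in\mathbb R^{d(k+1)}$ and isometries
$W_n:F_n\to\mathbb R^{d(k+1)}$ such that $W_nw_m^i=w_m'^{\,i}$ for
$n\le m\le n+k$. In particular, all scalar products with $|n-m|\le k$ are
preserved.
\end{lemma}

\begin{proof}
We have $\dim F_n\le d(k+1)$. Choose any isometry $W_0$. Given $W_n$, restrict
it to the span of the $w_m^i$ with $n+1\le m\le n+k$, and extend this
restriction to an isometry $W_{n+1}$ of $F_{n+1}$. Then $W_nw_m^i$ is the same
for all $n$ with $n\le m\le n+k$, and defines $w_m'^{\,i}$.
\end{proof}

Each step is a Gram--Schmidt orthogonalization. The directions freed by the
vectors that leave the window are reused for those that enter it.

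\section{Minimal Lindblad form}
\label{s:minimal}

\subsection{Counting the operators}

\begin{theorem}
\label{t:exact}
For every distribution $p$ and every $k\ge0$, there is a Lindblad generator
that is exact to order $k$ and contains, besides $\sqrt\kappa\,a$, only $k+1$
operators $S_\lambda$ and $k$ operators $C_\lambda$. If the support of $p$ has
a finite accumulation point, no generator of the form (\ref{eq:Lindblad}) with
$M<2k+2$ is exact to order $k$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:fold} with $d=1$ gives $s_n'\in\mathbb R^{k+1}$ with
$(s_n',s_m')=(s_n,s_m)$ for $|n-m|\le k$. The $c_n$ enter Eq.~(\ref{eq:L}) only
through their distances, and for $k=0$ they are not needed. For $k\ge1$, apply
the lemma with $k-1$ in place of $k$ to the increments $w_n=c_{n+1}-c_n$, and
put $c_n'=\sum_{i<n}w_i'\in\mathbb R^k$. A difference $c_n-c_m$ with
$0<n-m\le k$ is a sum of at most $k$ consecutive increments. Hence
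$|c_n'-c_m'|=|c_n-c_m|$, and Eq.~(\ref{eq:exact}) follows.

For the converse, let $\ket\psi=\sum_{n=1}^{k+1}\ket n\otimes\ket n$, the second
factor being a reference system, and let $\Pi$ project onto the orthogonal
complement of $\psi$. For any $\LL'$ of the form (\ref{eq:Lindblad}),
\begin{equation}
 \Pi\big(\LL'\ket\psi\bra\psi\big)\Pi
 =\sum_{\lambda=1}^M\Pi L_\lambda\ket\psi\bra\psi L_\lambda^\dag\Pi
 \label{eq:rank}
\end{equation}
has rank at most $M$. If $\LL'$ is exact to order $k$, the left side can be
computed with $\LL$. Its range is then spanned by $a\psi$ and by the vectors
\[
 \sum_n\sin(g\tau\varphi_n)\ket{n+1}\otimes\ket n,\qquad
 \Pi\sum_n\cos(g\tau\varphi_n)\ket n\otimes\ket n,
\]
with $\tau$ in the support of $p$. The three families are mutually orthogonal.
Sines, and likewise cosines, with distinct positive frequencies are linearly
independent on a set with an accumulation point, by analyticity. The rank is
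therefore $1+(k+1)+k$.
\end{proof}

In the regression formula, a factor $a$ on either side of $\rho$ lowers $n-m$
by one, and a factor $a^\dag$ raises it by one. The stationary state is
diagonal. A generator that is exact to order $k$ therefore gives every
stationary multi-time correlation function with at most $k$ factors $a$ and at
most $k$ factors $a^\dag$ without error. Any number of photodetections
$\rho\mapsto a\rho a^\dag$ may be inserted as well. For $k=1$ this covers the
photon statistics, all intensity correlations, and
$\langle a^\dag(t)a(0)\rangle$ for all $t$, hence the whole line shape.

\subsection{Example: the Scully--Lamb laser}

For the exponential distribution, $\cos(gx\tau)$ has the average
$1/(1+\epsilon^2x^2)$. This gives
\begin{equation}
 \left.\begin{matrix}(c_n,c_m)\\(s_n,s_m)\end{matrix}\right\}
 =\frac{1/2}{1+\epsilon^2(\varphi_n-\varphi_m)^2}
 \pm\frac{1/2}{1+\epsilon^2(\varphi_n+\varphi_m)^2}.
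 \label{eq:Gram}
\end{equation}
For $k=1$ we place the $s_n'$ in a plane, with length $|s_n|$ and polar angle
$\vartheta_n$. The increment of $\vartheta_n$ is the angle between $s_n$ and
$s_{n+1}$. The $c_n'$ are points $\gamma_n$ on a line, with spacing
$|c_{n+1}-c_n|$. With $B_n=1+\epsilon^2(4n+6)$, Eq.~(\ref{eq:Gram}) yields
\[
 |s_n|^2=\frac{2\epsilon^2(n+1)}{1+4\epsilon^2(n+1)},\quad
 (s_n,s_{n+1})=\frac{2\epsilon^2\varphi_n\varphi_{n+1}}{B_n+\epsilon^4},\quad
 (c_n,c_{n+1})=\frac{1+B_n}{2(B_n+\epsilon^4)} .
\]
Writing $\hat n=a^\dag a$, we obtain the three pump operators
\begin{align}
 S_1&=\sqrt A\,a^\dag\frac{\cos\vartheta_{\hat n}}{\sqrt{1+4\epsilon^2aa^\dag}},&
 S_2&=\sqrt A\,a^\dag\frac{\sin\vartheta_{\hat n}}{\sqrt{1+4\epsilon^2aa^\dag}},&
 C&=\sqrt r\,\gamma_{\hat n},
 \label{eq:three}
\end{align}
where
\begin{equation}
 \vartheta_n=\sum_{i=0}^{n-1}
   \arccos\frac{\sqrt{B_i^2-4\epsilon^4}}{B_i+\epsilon^4},\qquad
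 \gamma_n=\epsilon^2\sum_{i=0}^{n-1}
   \sqrt{\frac{B_i^2+B_i+4-4\epsilon^4}{(B_i+\epsilon^4)(B_i^2-4\epsilon^4)}} .
 \label{eq:angles}
\end{equation}
These are as many operators as in the uniform approximation of
Ref.~\cite{Henkel07a}, but the photon statistics and the spectrum are now exact
for all $\epsilon$ and $A/\kappa$.

The common factor in $S_1$ and $S_2$ is, up to ordering, the heuristic gain
operator discussed in Ref.~\cite{Henkel07a}, which by itself gives the wrong
linewidth. For $\epsilon^2(n+1)\ll1$, both $\vartheta_n$ and $\gamma_n$ are
close to $\sqrt6\,\epsilon^2n$. Then $S_1$ and $C$ reduce to the gain and
dephasing operators of the weak-saturation theory \cite{Minganti21}, apart from
an irrelevant constant in $C$.

\section{Uniform approximation}
\label{s:uniform}

\subsection{Dividing the interaction times}

Theorem~\ref{t:exact} says nothing about coherences with $|n-m|>k$, which make
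up most of a bright coherent state. To control them, we divide the range of
$\tau$ into cells $I_1,\dots,I_J$ with reference points $\tau_j$, and set
\begin{equation}
 q^{2k}=\sum_{j=1}^Jq_j^{2k},\qquad
 q_j^{2k}=\int_{I_j}\!\dd p(\tau)\,|\tau-\tau_j|^{2k}.
 \label{eq:q}
\end{equation}
Then $\KK=\bigoplus_j\KK_j$ with $\KK_j=L^2(I_j,\dd p)$. In each $\KK_j$ we
apply Lemma~\ref{l:fold} with $d=2$ to the restrictions of $c_n$ and $s_n$.
The direct sums over $j$ are vectors $c_n',s_n'$ in
$\KK'=\mathbb R^{2(k+1)J}$. They satisfy $|c_n'|^2+|s_n'|^2=1$, so they define
a channel $\MM'$ by Eq.~(\ref{eq:M}). The generator
\begin{equation}
 \LL'=\kappa\DD[a]+r(\MM'-1)
 \label{eq:Lprime}
\end{equation}
has the $4(k+1)J$ bounded pump operators (\ref{eq:operators}) and is exact to
order $k$.

\begin{theorem}
\label{t:upper}
For $k\ge5$, the generator (\ref{eq:Lprime}) satisfies
\begin{equation}
 \delta(\LL')\le\Gamma_k\,\frac{rg^2q^2}{\kappa},
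 \label{eq:upper}
\end{equation}
where the constant $\Gamma_k$ depends on $k$ only.
\end{theorem}

The proof occupies the next two subsections. Making $q$ small is the classical
problem of quantizing a distribution \cite{Graf00}, and an elementary choice is
enough for us. Suppose that $T=(\int\dd p\,\tau^{4k})^{1/4k}$ is finite. Write
$\tau=Ty/(1-y)$, divide $0\le y<1$ into $J$ equal intervals, and let $\tau_j$
be the left end of the corresponding cell. The map $y\mapsto\tau$ is convex
with derivative $(T+\tau)^2/T$. Hence $0\le\tau-\tau_j\le(T+\tau)^2/(TJ)$ on
$I_j$, and Minkowski's inequality gives
\begin{equation}
 q\le4T/J .
 \label{eq:quantize}
\end{equation}

\subsection{Comparing the pump maps locally}

The channel $\MM'$ is unchanged if all primed vectors are moved by one
isometry. Near any given photon number, this freedom can be used to bring them
close to the exact vectors.

\begin{lemma}
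\label{l:align}
Let $k\ge1$. For every integer $b\ge0$ there is an isometry
$U_b:\KK'\to\KK\oplus\KK'$ such that, for all $n$,
\begin{equation}
 E(n,b):=\big(|c_n-U_bc_n'|^2+|s_n-U_bs_n'|^2\big)^{1/2}
 \le\frac{2(gq)^k}{k!}\prod_{i=b}^{b+k-1}|\varphi_n-\varphi_i| .
 \label{eq:align}
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{a:align}. To simplify the product, put
\[
 h_n(x)=\min\{x/\varphi_n,\sqrt x\},\qquad x\ge0 .
\]
This function is increasing and concave with $h_n(0)=0$, hence subadditive. We
have $|\varphi_n-\varphi_i|=|n-i|/(\varphi_n+\varphi_i)\le h_n(|n-i|)$. Let $D$
be the distance from $n$ to the interval $[b,b+k-1]$. If $D=0$, the product
vanishes. If $D\ge1$, it is at most
$\prod_{l=0}^{k-1}h_n(D+l)\le k!\,h_n(D)^k$. In both cases
\begin{equation}
 E(n,b)\le2\,[\,gq\,h_n(D)\,]^k .
 \label{eq:E}
\end{equation}

\subsection{The role of cavity loss}

No single $b$ suits a state that is spread over many photon numbers. But the
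photons that later leave the cavity reveal roughly what the photon number was,
and we may choose $b$ after seeing them. Comparing channels through their
dilations is familiar from information--disturbance estimates
\cite{Kretschmann08}. Here the dilation is chosen separately for each
measurement record.

Duhamel's formula,
$\ee^{t\LL}-\ee^{t\LL'}=r\int_0^t\dd u\,\ee^{u\LL'}(\MM-\MM')\ee^{(t-u)\LL}$,
gives
\begin{equation}
 \delta(\LL')\le r\int_0^\infty\!\dd u\,f(u),\qquad
 f(u)=\big\|\ee^{u\LL'}(\MM-\MM')\big\|_\diamond\le2 .
 \label{eq:Duhamel}
\end{equation}
Fix $u>0$ and use the quantum jump expansion
$\ee^{u\LL'}\rho=\int\dd\omega\,\Omega_\omega\rho\,\Omega_\omega^\dag$. A record
$\omega$ lists the times and labels of all jumps. The operator $\Omega_\omega$
is the product of the corresponding Lindblad operators and of the factors
$\exp[-(\kappa\hat n+r)t/2]$ for the intervals of length $t$ without jumps. It
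shifts every number state by the same amount:
\begin{equation}
 \Omega_\omega\ket m=\chi_\omega(m)\ket{m+\ell_u}.
 \label{eq:shift}
\end{equation}
Here $\ell_t$ is the net number of photons gained up to time $t$, which can be
read off the record. The measure
$P_m(\dd\omega)=|\chi_\omega(m)|^2\dd\omega$ is the law of a classical jump
process started with $m$ photons. In state $n$, photons are lost at rate
$\kappa n$. Atoms arrive at rate $r$ and add a photon with probability
$|s_n|^2$.

Let $Q_u$ be the number of photons lost. We estimate the initial photon number
by
\begin{equation}
 Y(\omega)=\frac1{\kappa u}\Big(Q_u-\kappa\int_0^u\!\dd t\,\ell_t\Big).
 \label{eq:Y}
\end{equation}
Put $v=\kappa u$ and $R=r/\kappa$. The symbol $\lesssim$ denotes an inequality
up to a factor that depends on $k$ only. In Appendix~\ref{a:count} we prove the
following.

\begin{lemma}
\label{l:count}
In the norm of $L^{2k}(P_m)$,
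\begin{equation}
 \|Y-m\|_{2k}\lesssim\sqrt{\frac mv}+\frac1v+\sqrt{\frac R{\max\{1,v\}}} .
 \label{eq:count}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
With the atomic states $\ket e$ and $\ket g$, define the isometries
\begin{align*}
 V\ket n&=\ket n\ket e\otimes c_n+\ket{n+1}\ket g\otimes s_n,\\
 V_b\ket n&=\ket n\ket e\otimes U_bc_n'+\ket{n+1}\ket g\otimes U_bs_n' .
\end{align*}
The last factor lies in the complexification of $\KK\oplus\KK'$. Tracing over
it and over the atom turns $V$ into $\MM$, and turns $V_b$ into $\MM'$ for
every $b$.

Choose $b(\omega)=\max\{0,\lfloor Y\rfloor-1\}$. For a unit vector
$\psi=\sum_n\ket n\otimes\psi_n$ of mode and reference, let
$\Psi_\omega=\Omega_\omega V\psi$ and
$\Psi_\omega'=\Omega_\omega V_{b(\omega)}\psi$. The operator
$\ee^{u\LL'}(\MM-\MM')\ket\psi\bra\psi$ is the integral over $\omega$ of the
partial trace of
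$\ket{\Psi_\omega}\bra{\Psi_\omega}-\ket{\Psi_\omega'}\bra{\Psi_\omega'}$. The
norm of $\Omega_\omega V_b\psi$ does not depend on $b$, so both
$\|\Psi_\omega\|^2$ and $\|\Psi_\omega'\|^2$ integrate to one. The trace norm
of that operator is thus at most
\[
 \int\!\dd\omega\,\|\Psi_\omega-\Psi_\omega'\|\,\|\Psi_\omega+\Psi_\omega'\|
 \le2\Big(\int\!\dd\omega\,\|\Psi_\omega-\Psi_\omega'\|^2\Big)^{1/2}.
\]
By Eq.~(\ref{eq:shift}), the contributions of different $n$ and of the two
atomic states to $\Psi_\omega-\Psi_\omega'$ are orthogonal. Since
$\sum_n\|\psi_n\|^2=1$, we obtain
\begin{equation}
 f(u)^2\le4\sup_n\sum_{m=n,n+1}\int\!P_m(\dd\omega)\,E\big(n,b(\omega)\big)^2 .
 \label{eq:classical}
\end{equation}

For $m=n$ or $n+1$, the point $\max\{0,Y-m+n\}$ lies in $[b,b+k-1]$, and its
distance from $n$ is at most $|Y-m|$. So Eq.~(\ref{eq:E}) holds with $|Y-m|$ in
place of $D$. Using each of the two branches of $h_n$ in turn gives
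$\|h_n(|Y-m|)\|_{2k}\le h_n(\|Y-m\|_{2k})$. We insert Eq.~(\ref{eq:count}) and
use subadditivity. For its three terms we take, respectively,
\[
 h_n(x)\le x/\varphi_n,\qquad h_n(x)\le\sqrt x,\qquad
 h_n(x)\le\min\{x,\sqrt x\}\le x^{1-2/k}.
\]
As $m\le\varphi_n^2$, the photon number drops out:
\begin{equation}
 f(u)\lesssim(gq)^k\bigg[v^{-k/2}
   +\Big(\frac R{\max\{1,v\}}\Big)^{k/2-1}\bigg].
 \label{eq:f}
\end{equation}
Let $\eta=Rg^2q^2$. Equations (\ref{eq:Duhamel}) and (\ref{eq:f}) give
\[
 \delta(\LL')\lesssim
 R\int_0^\infty\!\dd v\,\min\big\{1,(g^2q^2/v)^{k/2}\big\}
 +\eta^{k/2}\int_0^\infty\!\frac{\dd v}{\max\{1,v\}^{k/2-1}}
 \lesssim\eta+\eta^{k/2},
\]
where the last integral converges because $k\ge5$. This proves
Eq.~(\ref{eq:upper}) for $\eta\le1$. For $\eta>1$ it follows from $\delta\le2$.
\end{proof}

\subsection{Optimality}

We allow a large class of competitors. Call $\LL'$ \emph{admissible with $M$
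operators} if it generates a strongly continuous semigroup of completely
positive contractions, has the $\ket n\bra m$ in its domain, and acts on them
as in Eq.~(\ref{eq:Lindblad}), where $H$ and the $L_\lambda$ change the photon
number by at most $M$. These operators may be unbounded, may break the phase
symmetry, and need not include $\sqrt\kappa\,a$.

\begin{theorem}
\label{t:lower}
Suppose that $\dd p(\tau)\ge(\nu/w)\,\dd\tau$ on some interval of length $w$,
where $0<\nu\le1$. Every $\LL'$ that is admissible with $M\ge1$ operators
satisfies
\begin{equation}
 \delta(\LL')\ge\frac\nu{146}\,\frac r{r+\kappa N},\qquad
 N=\frac{128\pi^2M^2}{(gw)^2}+6M .
 \label{eq:lower}
\end{equation}
\end{theorem}

\begin{proof}
We first find $2M$ vectors $s_n$ with a well-conditioned Gram matrix, following
the idea of Ingham's inequality \cite{Ingham36}. Let $\alpha=4\pi/(gw)$. Choose
$n_1<\dots<n_{2M}$ successively as small as possible, subject to
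$\varphi_{n_1}\ge\alpha$ and $\varphi_{n_{i+1}}\ge\varphi_{n_i}+\alpha$. Then
$\varphi_{n_{i+1}}^2\le(\varphi_{n_i}+\alpha)^2+1$, and induction gives
$\varphi_{n_i}\le i\alpha+\sqrt i$. In particular $n_{2M}+2M\le N$.

The measure $p$ dominates a triangular density of base $w$ and mass $\nu/2$,
whose Fourier transform at frequency $x$ has modulus at most
$(\nu/2)(4/xw)^2$. The frequencies $\pm g\varphi_{n_i}$ are at least $4\pi/w$
apart. In the Gram matrix of the functions $\exp(\pm\ii g\tau\varphi_{n_i})$
for this density, the off-diagonal moduli in each row therefore add up to at
most $\nu\sum_{l\ge1}(\pi l)^{-2}=\nu/6$. Its eigenvalues are at least $\nu/3$.
Passing to sines, we see that the matrix $(s_{n_i},s_{n_j})$ has eigenvalues of
at least $\nu/6$.

Next we compare the generators. Let $\rho$ be the projector onto
$\psi=(2M)^{-1/2}\sum_i\ket{n_i}\otimes\ket i$, and put $X=(\LL'-\LL)\rho$. The
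vectors $\ket{n_i+1}\otimes\ket i$ span a space of dimension $2M$ orthogonal to
$\psi$. The compression of $\LL\rho$ to this space is
$(r/2M)(s_{n_i},s_{n_j})$, which is bounded below by $r\nu/(12M)$. The
compression of $\LL'\rho$ has rank at most $M$, as in Eq.~(\ref{eq:rank}), so
it vanishes on a subspace of dimension $M$. Taking the trace over that subspace
gives
\begin{equation}
 \|X\|_1\ge r\nu/12 .
 \label{eq:X}
\end{equation}

Finally we pass to the semigroups. Both $\rho$ and $X$ involve photon numbers
up to $N$ only. On such operators $\LL$ has norm at most
$\Lambda=2(\kappa N+r)$. The resolvents $G=(2\Lambda-\LL)^{-1}$ and
$G'=(2\Lambda-\LL')^{-1}$ are Laplace transforms of the semigroups. On
hermitian operators they satisfy $\|2\Lambda G\|\le1$ and
$\|2\Lambda(G'-G)\|\le\delta$, where $\delta=\delta(\LL')$. The identities
\[
 X=2\Lambda GX-G\LL X,\qquad GX=(G'-G)(2\Lambda\rho-\LL\rho-X)
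\]
now give $\tfrac12\|X\|_1\le\delta\,(3\Lambda+\|X\|_1)$. With
Eq.~(\ref{eq:X}), $\delta\ge r\nu/(72\Lambda+2r\nu)$, which implies
Eq.~(\ref{eq:lower}).
\end{proof}

\begin{corollary}
Let $p$ have a finite twentieth moment and dominate a positive constant density
on some interval, as the exponential distribution does. Let $\delta_M$ be the
infimum of $\delta(\LL')$ over all generators admissible with $M$ operators.
There are constants $\Gamma_\pm>0$, depending only on the distribution of
$\tau/\bar\tau$, such that for $M\ge\max\{25,\epsilon^2\}$
\begin{equation}
 \Gamma_-\min\Big\{1,\frac A{\kappa M^2}\Big\}\le\delta_M\le
 \Gamma_+\min\Big\{1,\frac A{\kappa M^2}\Big\}.
 \label{eq:main}
\end{equation}
The upper bound holds for all $M\ge25$. It is achieved by a generator whose
photon statistics and spectrum are exact.
\end{corollary}

\begin{proof}
For the upper bound, take $k=5$ and $J=\lfloor(M-1)/24\rfloor\ge M/48$ in
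Eqs.~(\ref{eq:upper}) and (\ref{eq:quantize}), and recall that $\delta\le2$.
The quantities $rg^2T^2$, $rg^2w^2$ and $r\epsilon^2$ are all fixed multiples
of $A$. For $M\ge\epsilon^2$ we have $M\le M^2/\epsilon^2$, so $\kappa N/r$ is
at most a fixed multiple of $\kappa M^2/A$. The lower bound follows from
Eq.~(\ref{eq:lower}).
\end{proof}

The scaling has a simple interpretation. With $M$ operators one can follow
coherences over a range $|\varphi_n-\varphi_m|\sim M/\epsilon$. Wider
coherences are destroyed by the loss within a time $\epsilon^2/(\kappa M^2)$.
The probability that an atom arrives in this time is of order
$A/(\kappa M^2)$.

\section{Comparison with the Laguerre expansion}
\label{s:Laguerre}

Let $p$ be exponential. In our notation, the uniform expansion of
Ref.~\cite{Henkel07a} replaces $c_n$ and $s_n$ by their projections onto the
first $K$ Laguerre polynomials. (A different order may be used for the $c_n$
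without affecting what follows.) The components are the real and imaginary
parts of
\begin{equation}
 z_l(x)=\frac{(-\ii x)^l}{(1-\ii x)^{l+1}},\qquad x=\epsilon\varphi_n,\quad
 l=0,\dots,K-1,
 \label{eq:Laguerre}
\end{equation}
as follows from the Laplace transform of the polynomials. Call the resulting
generator $\LL_K$.

\subsection{Unrestricted photon number}

We show that for every $K$
\begin{equation}
 \delta(\LL_K)\ge\frac1{2\sqrt\ee}
 \bigg[1-\Big(\frac{1+\epsilon^2}{1+2\epsilon^2}\Big)^{r/\kappa}\bigg].
 \label{eq:floor}
\end{equation}
For weak coupling the bracket tends to $1-\ee^{-A/2\kappa}$. The bound is then
about $0.12$ at threshold, however many polynomials are kept.

Start from $(\ket n+\ket{n+d})/\sqrt2$ with $d=\lfloor2\sqrt n\rfloor$, and
consider $\sigma(t)=\sum_j\rho_{j,j+d}(t)$. This is the expectation value of an
operator of norm one. By Eqs.~(\ref{eq:L}) and (\ref{eq:Gram}), the
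$\rho_{j,j+d}$ evolve under $\LL$ like the probabilities of a birth--death
process with downward rate $\kappa\sqrt{j(j+d)}$, upward rate
$r(s_j,s_{j+d})\in[0,r]$, and killing rate
\[
 \frac\kappa2\big(\sqrt{j+d}-\sqrt j\big)^2
 +\frac{r\epsilon^2(\varphi_{j+d}-\varphi_j)^2}
        {1+\epsilon^2(\varphi_{j+d}-\varphi_j)^2}.
\]
Its survival probability is $2\sigma(t)$. The downward rate is
$\kappa j+O(\sqrt n)$. By the law of large numbers for jump processes
\cite{Kurtz70}, the path without killing satisfies $j_t/n\to\ee^{-\kappa t}$
in probability as $n\to\infty$, uniformly on bounded time intervals. Both
$\sqrt{j+d}-\sqrt j$ and $\varphi_{j+d}-\varphi_j$ then tend to
$\ee^{\kappa t/2}$. Integrating the killing rate up to $\kappa t=\ln2$ gives
\begin{equation}
 \sigma\to\frac1{2\sqrt\ee}
 \Big(\frac{1+\epsilon^2}{1+2\epsilon^2}\Big)^{r/\kappa}.
 \label{eq:sigma}
\end{equation}

The pump operators of $\LL_K$ are compact, because $z_l(x)\to0$ as
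$x\to\infty$. Under pure loss for a fixed time, the weight of our state on any
finite set of photon numbers tends to zero as $n\to\infty$. The pump term of
$\LL_K$, applied to this state, therefore tends to zero in trace norm. By
Duhamel's formula, $\LL_K$ gives the same limit as pure loss, which is
Eq.~(\ref{eq:sigma}) with $r=0$. The difference of the two limits is the right
side of Eq.~(\ref{eq:floor}).

\subsection{Bounded photon number}

On states with at most $N$ photons, $\LL_K$ does converge to $\LL$. Let
$\theta=\epsilon\varphi_N\ge1$, and ask that $\|(\LL-\LL')\rho\|_1\le\zeta r$
for all such states, with $\zeta\le1/8$. Summing geometric series in
Eq.~(\ref{eq:Laguerre}) gives
\[
 \sum_{l\ge K}|z_l(\theta)|^2=(1+\theta^{-2})^{-K},\qquad
 \Big|\sum_{l\ge K}z_l(\theta)^2\Big|
   =\frac{(1+\theta^{-2})^{-K}}{\sqrt{1+4\theta^2}} .
\]
The rate of the transition $N\to N+1$ under $\LL_K$ is too small by
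$r\sum_{l\ge K}(\mathrm{Im}\,z_l)^2$, which is thus at least
$(r/4)\ee^{-K/\theta^2}$. The expansion needs
\[
 K\ge\theta^2\ln\frac1{4\zeta}.
\]

For the generator (\ref{eq:Lprime}), use the dilations $V$ and $V_0$ together
with Lemma~\ref{l:align}. Equation (\ref{eq:quantize}) holds with
$T=((4k)!)^{1/4k}\bar\tau\le4k\bar\tau$, so
\[
 \|(\MM-\MM')\rho\|_1\le2\max_{n\le N}E(n,0)
 \le\frac{4(gq\varphi_N)^k}{k!}\le4\Big(\frac{16\,\ee\,\theta}J\Big)^k .
\]
The choice $J=\lceil16\ee^2\theta\rceil$ and $k=\lceil\ln(4/\zeta)\rceil$ meets
the requirement with $O(\theta\ln(1/\zeta))$ operators. The dependence on
$\theta$ is linear instead of quadratic.

\section{Conclusion}

A saturated laser can be described with very few Lindblad operators if their
basis is allowed to rotate with the photon number. The three pump operators
(\ref{eq:three}) give the exact photon statistics and spectrum of the
Scully--Lamb laser, and each further order of coherence costs exactly two more.
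For the full density matrix, a small uniform error $\delta$ takes a number of
operators proportional to $\sqrt{A/(\kappa\delta)}$, and this does not grow
with the time or the photon number.

We have not optimized the constants $\Gamma_\pm$, and those supplied by the
proofs are far apart. For calculations of low-order correlations, the exact
forms of Sec.~\ref{s:minimal} are the ones to use. They remain exact if thermal
photons are added to both generators, since that term also preserves $n-m$. The
uniform upper bound has been proved only for a cavity at zero temperature, and
the lower bound only for the admissible generators defined above.

\appendix

\section{Alignment of the vectors}
\label{a:align}

\begin{proof}[Proof of Lemma~\ref{l:align}]
Work in one cell $I_j$, with all vectors restricted to it, and extend the real
isometries $W_n$ of Lemma~\ref{l:fold} complex-linearly. We remove the mean
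Rabi rotation by setting
\[
 y_n=\ee^{-\ii g\tau_j\varphi_n}(c_n+\ii s_n)
    =\ee^{\ii g(\tau-\tau_j)\varphi_n},\qquad
 y_n'=\ee^{-\ii g\tau_j\varphi_n}(c_n'+\ii s_n').
\]
Then $W_ny_m=y_m'$ for $n\le m\le n+k$. For a finite set $Z$ of photon numbers,
let $y[Z]$ be the divided difference of $y$ at the nodes $\varphi_i$, $i\in Z$.
If $Z$ has $k+1$ elements, the Hermite--Genocchi formula \cite{deBoor05}
expresses $k!\,y[Z]$ as an average of the $k$th derivative of
$\varphi\mapsto\ee^{\ii g(\tau-\tau_j)\varphi}$. Hence
\begin{equation}
 |y[Z]|\le(gq_j)^k/k! .
 \label{eq:divided}
\end{equation}

We claim the same bound for $y'[Z]$. If $Z=\{n,\dots,n+k\}$, it holds because
$y'[Z]=W_n\,y[Z]$. The general case follows from the refinement property of
divided differences, which goes back to Popoviciu (see \cite{deBoor05}).
Suppose that $Z$ omits an integer $i$ between its extremes $i_-$ and $i_+$, and
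put $Z^*=Z\cup\{i\}$. By the recursion for divided differences,
$y'[Z^*\setminus\{l\}]+\varphi_l\,y'[Z^*]$ is the same for all $l\in Z^*$.
So $y'[Z^*\setminus\{l\}]$ is affine in $\varphi_l$, and $y'[Z]$ is a convex
combination of $y'[Z^*\setminus\{i_-\}]$ and $y'[Z^*\setminus\{i_+\}]$. Both
sets have a smaller diameter than $Z$. Induction on the diameter proves the
claim.

Define $U:\mathbb R^{2k+2}\to\KK_j\oplus\mathbb R^{2k+2}$ as $W_b^{-1}$ on the
range of $W_b$, and as the inclusion into the second summand on the orthogonal
complement. This is a real isometry, and $y_i-Uy_i'=0$ for
$i\in Z_b=\{b,\dots,b+k-1\}$. For $n\notin Z_b$, Newton's interpolation formula
reduces to its remainder:
\[
 y_n-Uy_n'=\big(y[Z_b\cup\{n\}]-Uy'[Z_b\cup\{n\}]\big)
 \prod_{i\in Z_b}(\varphi_n-\varphi_i).
\]
The first factor has norm at most $2(gq_j)^k/k!$. Since $U$ is real,
$|y_n-Uy_n'|^2=|c_n-Uc_n'|^2+|s_n-Us_n'|^2$. Let $U_b$ be the direct sum of
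these isometries over the cells. Adding the squares and using
Eq.~(\ref{eq:q}) gives Eq.~(\ref{eq:align}).
\end{proof}

\section{Estimating the photon number}
\label{a:count}

\begin{proof}[Proof of Lemma~\ref{l:count}]
Under $P_m$, losses occur at the rate $\kappa(m+\ell_t)$. Therefore
\[
 v\,(Y-m)=Q_u-\kappa\int_0^u\!\dd t\,(m+\ell_t)
\]
is a martingale in $u$, with quadratic variation $Q_u$. The
Burkholder--Davis--Gundy inequality \cite{Kallenberg02} bounds the $L^{2k}$
norm of a martingale starting at zero by that of the square root of its
quadratic variation, up to a factor depending on $k$. Thus
$v\,\|Y-m\|_{2k}\lesssim\|Q_u\|_k^{1/2}$.

The process can be realized by giving each photon an independent exponential
lifetime. Letting every atom deposit a photon can only increase the number of
losses. So $Q_u\le Q^*$, where $Q^*$ is the sum of a binomial variable with
parameters $m$ and $1-\ee^{-v}$, and an independent Poisson variable with mean
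$r\int_0^u\dd t\,(1-\ee^{-\kappa t})$. The mean of $Q^*$ is at most
\[
 \mu=mv+Rv\min\{1,v\}.
\]
Its generating function shows that its $i$th factorial moment is at most
$\mu^i$. The $k$th moment is the sum of the factorial moments weighted with
Stirling numbers of the second kind, which are at most $\binom ki k^{k-i}$.
Hence $\|Q_u\|_k\le\mu+k$, and $\|Y-m\|_{2k}\lesssim\sqrt{\mu+k}/v$. This gives
Eq.~(\ref{eq:count}).
\end{proof}

\end{document}
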